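\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\se}{\mathfrak{se}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ee}{\mathfrak e}
\newcommand{\pp}{\mathfrak p}
\newcommand{\add}{\mathbf{add}}
\newcommand{\unif}{\mathbf{unif}}
\newcommand{\rt}{{\restriction}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Regularity of the Specker--Eda Number]
{Regularity of the Specker--Eda Number and a Hereditary Form of the
Specker Phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\se$ be the least size of a subgroup of $\Z^\omega$ that exhibits
the Specker phenomenon. We prove in ZFC that $\se$ is a regular
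cardinal; in fact it is the additivity of an ideal of sets of reals. We
then construct a pure subgroup of $\Z^\omega$ of size $\se$ in which
every pure subgroup of size $\se$ exhibits the phenomenon, and does so
for homomorphisms into all smaller reduced torsion-free groups at once.
The same method shows that a countably infinite field carries a strong
Gross space if and only if $\se=\aleph_1$.
\end{abstract}

\maketitle

\section*{Introduction}

Write $\Pi$ for the group $\Z^\omega$ of all sequences of integers and
$e_n$ for its $n$th unit vector. By a theorem of Specker \cite{Sp}, a
homomorphism from $\Pi$ to $\Z$ is non-zero at only finitely many $e_n$.
A subgroup of $\Pi$ \emph{exhibits the Specker phenomenon} if it shares
this property, with some linearly independent sequence of its elements
in the role of $(e_n)$. The least cardinality of such a subgroup is the
Specker--Eda number $\se$. Eda \cite{Ed} found that ZFC does not decide
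whether it is the cardinality of the continuum. Blass \cite{Bl}, to whom
the terminology is due, built such a subgroup of cardinality $\bb$ and
obtained the estimates
\[
\max\{\pp,\add(L)\}\le\se\le\bb .
\]
Brendle \cite{Br} showed that the second inequality can be strict.
Brendle and Shelah \cite{BS} then lowered the upper bound to the exact
value $\se=\min\{\ee,\bb\}$, where $\ee$ is Blass's evasion number.

This formula does not tell us which cardinals can occur as $\se$. The
bounds $\pp$, $\add(L)$, and $\bb$ are all regular. The definition of
$\ee$, however, resembles that of the splitting number, which Dow and
Shelah \cite{DS} have shown can be singular. Our first result is that
\emph{$\se$ is regular}. More precisely, it is the additivity of the
ideal of those sets of reals whose Borel images are all captured by
partial slaloms. Since Martin's axiom is consistent with any regular
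uncountable value of the continuum, this determines the possible values
of $\se$.

Our second result strengthens the existence theorems of Blass and of
Brendle and Shelah, at the optimal cardinality. We construct a pure
subgroup $G$ of $\Pi$, of cardinality $\se$, such that \emph{every
homomorphism from a pure subgroup of $G$ to a reduced torsion-free group
either depends on only finitely many coordinates or has a kernel of
cardinality less than $\se$}. Consequently a pure subgroup of $G$
exhibits the Specker phenomenon exactly when it is as large as $G$. When
it does, the target $\Z$ can be replaced by any reduced torsion-free
group smaller than $G$. No hypothesis beyond ZFC is needed.

The third result concerns bilinear forms. In the introduction of
\cite{Br}, Brendle asks whether there is a combinatorially defined
cardinal whose being $\aleph_1$ is equivalent to the existence of strong
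Gross spaces. We show that, over countably infinite fields, $\se$ is
such a cardinal. Shelah and Spinas \cite{SS} had obtained these spaces
from the stronger hypothesis $\bb=\aleph_1$.

Section~1 collects the definitions and the known facts about cardinal
characteristics that we use. Section~2 contains the combinatorial
theorem on which everything else rests, and the proof of regularity. The
group $G$ is constructed in Section~3, and Gross spaces are treated in
Section~4. Section~5 records two problems that we have not solved.

\section*{Terminology and Notation}

All groups are abelian. $\Sigma$ is the subgroup of $\Pi$ generated by
the $e_n$. A subgroup $H$ of $G$ is \emph{pure} if $H\cap kG=kH$ for all
positive integers $k$. A group is \emph{reduced} if it has no non-zero
divisible subgroup. For a torsion-free group $A$, this is equivalent to
$\bigcap_{k\ge1}kA=0$.

For a prime $p$, we write $v_p$ for the $p$-adic valuation on $\Z$, and
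$\hgt_p(a)=\sup\{j\mid a\in p^jA\}$ for the $p$-height of an element $a$
of a group $A$. If $A$ is torsion-free, then
$\hgt_p(ka)=v_p(k)+\hgt_p(a)$. If $A$ is also reduced, then each non-zero
element has finite $p$-height for some $p$.

``Almost all'' means all but finitely many, and $f\le^*g$ means that
$f(n)\le g(n)$ for almost all $n$; the relation $<^*$ is defined
similarly. A family of functions is \emph{bounded} if it has an upper
bound under $\le^*$. We write $x\rt n$ for $(x(0),\dots,x(n-1))$. A
\emph{partition} is always a partition of $\omega$ into finite intervals,
its \emph{blocks}, which are numbered from left to right starting
with~$0$.

\section{Cardinal Characteristics and Partial Slaloms}

The bounding number $\bb$ is the least size of an unbounded subset of
$\omega^\omega$. It is regular and uncountable, and there is a
$<^*$-increasing sequence $(g_\alpha)_{\alpha<\bb}$ of non-decreasing
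functions, no cofinal subsequence of which is bounded; see \cite{vD}. We
fix such a sequence. The pseudo-intersection number $\pp$, the
additivities $\add(L)$ and $\add(B)$ of measure and category, and the
least size $\unif(L)$ of a non-null set occur only in our comments, and
we refer to \cite{Bl} for them.

Let $C$ be a countable set. A $C$-valued \emph{predictor} consists of an
infinite set $D\subseteq\omega$ and functions $\pi_n:C^n\to C$ for
$n\in D$. It \emph{predicts} $x\in C^\omega$ if $x(n)=\pi_n(x\rt n)$ for
almost all $n\in D$. The evasion number $\ee$ is the least size of a
subset of $\omega^\omega$ whose members are not all predicted by one
$\omega$-valued predictor.

\begin{definition}
A \emph{partial slalom} is a function $S$, defined on an infinite subset
of $\omega$, such that each $S(n)$ is a set of at most $n$ natural
numbers. It \emph{captures} $x\in\omega^\omega$ if $x(n)\in S(n)$ for
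almost all $n\in\dom S$. A set $X\subseteq\omega^\omega$ is
\emph{captured} if a single partial slalom captures all its members.
\end{definition}

We use the same words for functions whose $n$th values range over some
other countable set, which we tacitly identify with a subset of $\omega$.
Our starting point is the following result of Brendle and Shelah
\cite[Theorem~B and Lemma~2.5]{BS}:
\begin{equation}\label{eq:BS}
\se=\min\{\ee,\bb\}
=\min\{|X|\mid X\subseteq\omega^\omega\text{ is not captured}\}.
\end{equation}
This cardinal is uncountable.

Notice that a captured family of non-decreasing functions is bounded.
Indeed, if $S$ captures it, we get a bound by sending $n$ to
$\max(S(m)\cup\{0\})$, where $m$ is the first element of $\dom S$ with
$m\ge n$.

\section{Additivity and Regularity}

The following definition belongs to the tradition of measuring a set of
reals by its Borel images, as in Pawlikowski and Rec\l aw \cite{PR}.

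\begin{definition}
A set $X\subseteq\omega^\omega$ is \emph{narrow} if $\Phi[X]$ is captured
for every Borel map $\Phi:\omega^\omega\to\omega^\omega$.
\end{definition}

Subsets and Borel images of narrow sets are narrow. By \eqref{eq:BS},
every set of size less than $\se$ is narrow, and some set of size $\se$
is not. Narrow sets are also bounded, as we see by applying the last
observation of Section~1 to the map that sends $x$ to
$n\mapsto\max_{i\le n}x(i)$.

Suppose we wish to capture a union of narrow sets. It is natural to
capture each of them, and then to capture the resulting slaloms. On a
suitable interval, this leaves us with at most $n$ candidates for the
slalom we need. The difficulty is that their domains may have no point
in common. We overcome it by capturing each set on infinitely many
scales, and by consulting each candidate on a different scale. The
domains can then be intersected from the coarsest scale downward. (In
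effect we confine the domains to an $F_\sigma$ filter. The connection
between such filters and evasion is due to Laflamme \cite{La}.)

\begin{theorem}\label{th:code}
Let $\kappa<\bb$, and let $X_\alpha$ be narrow for each $\alpha<\kappa$.
There are functions $r_\alpha\in\omega^\omega$, for $\alpha<\kappa$, with
the following property. Whenever $I\subseteq\kappa$ and
$\{r_\alpha\mid\alpha\in I\}$ is captured, $\bigcup_{\alpha\in I}X_\alpha$
is captured.
\end{theorem}

\begin{proof}
We define by recursion partitions $P_i$, each coarser than the one
before, and partial slaloms $S_{\alpha,i}$ for $\alpha<\kappa$. Let $P_0$
consist of the intervals $[k^2,(k+1)^2)$. The $k$th block of any coarser
partition then begins at or after $k^2$.

Suppose that $P_i$ has been defined, with blocks $B_0,B_1,\dots$, and
consider any $\alpha<\kappa$. As $X_\alpha$ is narrow, some partial
slalom $U$ captures all the sequences $(x\rt B_k)_{k\in\omega}$ for
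$x\in X_\alpha$. Here $U(k)$ is a set of at most $k$ functions from $B_k$
to $\omega$. Put
\[
S_{\alpha,i}(m)=\{u(m)\mid u\in U(k)\}
\qquad\text{for $k\in\dom U$ and $m\in B_k$}.
\]
Then $S_{\alpha,i}$ captures $X_\alpha$, its domain includes infinitely
many blocks of $P_i$, and
\begin{equation}\label{eq:width}
|S_{\alpha,i}(m)|\le\sqrt m\qquad\text{for all }m\in\dom S_{\alpha,i}.
\end{equation}
Let $f_\alpha(a)$ be the last element of the first block of $P_i$ that is
included in $\dom S_{\alpha,i}$ and begins at or after $a$. Since
$\kappa<\bb$, there is an $f$ with $f_\alpha\le^*f$ for all $\alpha$.
Choose $P_{i+1}$ coarser than $P_i$ so that each of its blocks $[a,b)$
has $b>f(a)$. This completes the recursion.

For $\alpha<\kappa$, $x\in X_\alpha$, and $i\in\omega$, every
sufficiently large number $t$ satisfies the following two conditions.
\begin{enumerate}
\item[(a)] Each block of $P_{i+1}$ that begins at or after $t$ includes a
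block of $P_i$ that is a subset of $\dom S_{\alpha,i}$.
\item[(b)] $x(m)\in S_{\alpha,i}(m)$ for all $m\in\dom S_{\alpha,i}$ with
$m\ge t$.
\end{enumerate}
Let $t_\alpha(x)(i)$ be the least such $t$. The same definition, with the
value $0$ when there is no such $t$, makes $t_\alpha$ a Borel map on all
of $\omega^\omega$. Hence $t_\alpha[X_\alpha]$ is narrow and therefore
bounded. Using $\kappa<\bb$ once more, fix an increasing function $d$
such that
\begin{equation}\label{eq:d}
t_\alpha(x)\le^*d\qquad\text{for all $\alpha<\kappa$ and $x\in X_\alpha$}.
\end{equation}
Choose pairwise disjoint intervals $J_n$ such that $J_n$ is a block of
$P_{2n}$ and
\[
\min J_n\ge\max\{n^2,d(2n)\}.
\]

By an \emph{$n$-table} we mean a sequence $s=(s_i)_{n\le i<2n}$ in which
each $s_i$ is a function from a subset of $J_n$ to the finite subsets of
$\omega$. There are only countably many $n$-tables. Call $s$
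\emph{admissible} if, for each $i$, we have $|s_i(m)|\le\sqrt m$ for all
$m\in\dom s_i$, and every block of $P_{i+1}$ included in $J_n$ includes a
block of $P_i$ that is a subset of $\dom s_i$. We define $r_\alpha(n)$ to
be the $n$-table
\[
r_\alpha(n)=(S_{\alpha,i}\rt J_n)_{n\le i<2n}.
\]

Now suppose that a partial slalom $T$ captures $r_\alpha$ for all
$\alpha\in I$. Fix $n\in\dom T$, and list the admissible $n$-tables in
$T(n)$ as $s^1,\dots,s^q$, where $q\le n$. We choose intervals
\[
J_n=C_0\supseteq C_1\supseteq\dots\supseteq C_q
\]
such that, for $1\le l\le q$, the interval $C_l$ is a block of $P_{2n-l}$
and is included in $\dom s^l_{2n-l}$. This is possible because
$n\le 2n-l<2n$, because $C_{l-1}$ is a block of $P_{2n-l+1}$ included in
$J_n$, and because $s^l$ is admissible. Let $m_n=\min C_q$, and set
\[
S(m_n)=\bigcup_{l=1}^q s^l_{2n-l}(m_n).
\]
This set has at most $n\sqrt{m_n}\le m_n$ elements. The numbers $m_n$,
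for $n\in\dom T$, are distinct, so we have defined a partial slalom $S$.

To see that $S$ works, let $\alpha\in I$ and $x\in X_\alpha$. By
\eqref{eq:d} and the choice of $T$, almost all $n\in\dom T$ satisfy both
$r_\alpha(n)\in T(n)$ and $t_\alpha(x)(i)\le d(i)$ for every $i\ge n$.
For such an $n$, conditions (a) and (b) hold with $t=\min J_n$ whenever
$n\le i<2n$. By (a) and \eqref{eq:width}, the table $r_\alpha(n)$ is
admissible, so it is one of the $s^l$. With $i=2n-l$ we have
$m_n\in\dom S_{\alpha,i}$, and (b) yields
\[
x(m_n)\in S_{\alpha,i}(m_n)=s^l_{2n-l}(m_n)\subseteq S(m_n).
\]
Thus $S$ captures $x$.
\end{proof}

\begin{theorem}\label{th:reg}
The union of fewer than $\se$ narrow sets is narrow. Consequently, $\se$
is the additivity of the ideal of narrow sets, and $\se$ is a regular
cardinal.
\end{theorem}

\begin{proof}
Let $X_\alpha$ be narrow for $\alpha<\kappa$, where $\kappa<\se$, and let
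$\Phi$ be a Borel map. Since $\se\le\bb$, Theorem~\ref{th:code} applies
to the narrow sets $\Phi[X_\alpha]$. The resulting functions $r_\alpha$
are fewer than $\se$ in number, so they are captured. Hence
$\Phi[\bigcup_\alpha X_\alpha]$ is captured, which proves the first
assertion.

Now take a set of size $\se$ that is not narrow. It is the union of
$\operatorname{cf}(\se)$ sets of smaller size, and these are all narrow.
So the additivity of the ideal is at most $\operatorname{cf}(\se)$, while
we have just seen that it is at least $\se$.
\end{proof}

\begin{remark}
No further restriction on the value of $\se$ is provable. Martin's axiom
gives $\se=\bb=2^{\aleph_0}$, and this can be any regular uncountable
cardinal. Moreover, as Brendle notes at the end of \cite[2.2]{Br}, one
can force $\ee=\kappa$ and $\bb=\lambda$ for any regular uncountable
$\kappa<\lambda$.
\end{remark}

For the algebraic applications we need a witness for \eqref{eq:BS} whose
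large subfamilies are again witnesses.

\begin{theorem}\label{th:luzin}
There is a sequence $(r_\alpha)_{\alpha<\se}$ in $\omega^\omega$ such
that each partial slalom captures $r_\alpha$ for fewer than $\se$ indices
$\alpha$. If $\se<\bb$, we can also arrange that, for some
$g\in\omega^\omega$, we have $r_\alpha(n)<g(n)$ for all $\alpha$ and $n$.
\end{theorem}

\begin{proof}
If $\se=\bb$, the functions $g_\alpha$ of Section~1 will do, because a
captured family of non-decreasing functions is bounded.

Suppose $\se<\bb$. Let $\{x_\xi\mid\xi<\se\}$ be a set that is not
captured, and apply Theorem~\ref{th:code}, with $\kappa=\se$, to the
narrow sets $X_\alpha=\{x_\xi\mid\xi<\alpha\}$. If $I\subseteq\se$ has
size $\se$, then $\bigcup_{\alpha\in I}X_\alpha$ contains every $x_\xi$,
so $\{r_\alpha\mid\alpha\in I\}$ is not captured. Finally, the
$r_\alpha$ form a bounded family, and changing finitely many values of
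each one does not affect which slaloms capture it.
\end{proof}

\section{The Specker Phenomenon}

Let $H$ be a subgroup of $\Pi$. We say that a homomorphism $h$ on $H$
\emph{depends on only finitely many coordinates} if there is an $N$ such
that $h(z)=0$ for all $z\in H$ with $z\rt N=0$. The image of such an $h$
is a quotient of a subgroup of $\Z^N$, so it is finitely generated.

\begin{theorem}\label{th:group}
There is a pure subgroup $G$ of $\Pi$, including $\Sigma$ and of
cardinality $\se$, with the following property. If $H$ is a pure subgroup
of $G$ and $h$ is a homomorphism from $H$ into a reduced torsion-free
group, then either $h$ depends on only finitely many coordinates or
$|\ker h|<\se$.
\end{theorem}

As in the constructions of Eda, Blass, and Brendle and Shelah, the
generators of $G$ will be sequences whose terms become more and more
divisible. The choice of a coordinate of least height in the lemma below
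is adapted from \cite[2.1]{BS}, where the target group is $\Z$.

\begin{proof}
Let $\overline\Sigma$ consist of those $z\in\Pi$ such that each positive
integer divides almost all $z(n)$. This is a pure subgroup of $\Pi$. We
shall choose elements $x_\alpha\in\overline\Sigma$, for $\alpha<\se$,
that are linearly independent modulo $\Sigma$. Let $L$ be the group
generated by them and $\Sigma$, and let $G$ consist of the elements of
$\Pi$ that have a non-zero multiple in $L$. Then $G$ is pure in $\Pi$,
$\Sigma\subseteq G\subseteq\overline\Sigma$, and $|G|=\se$. By purity, if
$h:G\to A$ is a homomorphism, $z\in G$, and $k$ divides $z(l)$ for all
$l\ge N$, then
\begin{equation}\label{eq:cong}
h(z)\equiv\sum_{l<N}z(l)h(e_l)\pmod{kA}.
\end{equation}
The $x_\alpha$ will be chosen so that the following holds.
\begin{quote}
$(*)$\enspace If $A$ is reduced and torsion-free, $h:G\to A$ is a
homomorphism, and $h(e_n)\ne0$ for infinitely many $n$, then
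$|L\cap\ker h|<\se$.
\end{quote}

Let us first deduce the theorem from $(*)$. Let $H$ be pure in $G$, and
let $h:H\to A$ with $A$ reduced and torsion-free. The group $A$ embeds in
its $\Z$-adic completion $\hat A$, which is reduced, torsion-free, and
pure-injective \cite[\S\S38--39]{Fu}. So $h$ extends to a homomorphism
$h':G\to\hat A$. If $h'(e_n)\ne0$ for infinitely many $n$, then
$|\ker h'|<\se$ by $(*)$, since each element of $\ker h'$ has a non-zero
multiple in $L\cap\ker h'$. Otherwise, $h'(e_n)=0$ for all $n\ge N$, say.
If $z\in G$ and $z\rt N=0$, then $h'(z)\in k\hat A$ for every $k\ge1$, by
\eqref{eq:cong} and because $z\in\overline\Sigma$. Hence $h'(z)=0$, as
required.

It remains to choose the $x_\alpha$ and to prove $(*)$. There are two
cases. In both, when $h$ is as in $(*)$, we write $a_n$ for $h(e_n)$.

\medskip
\noindent\emph{Case 1: $\se<\bb$.}\enspace
Let $r_\alpha$ and $g$ be as in Theorem~\ref{th:luzin}, and fix distinct
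$y_\alpha\in2^\omega$ for $\alpha<\se$. Starting with $m(0)=1$, define by
recursion
\begin{align*}
u(n)&=n\,(2m(n)+1)^n, &
Y_n&=\{0,1\}^n\times\{v\in\omega\mid v<g(u(n))\},\\
b(n)&=(2n+1)^{|Y_n|}, &
m(n+1)&=(n+1)\cdot b(n)!\cdot m(n).
\end{align*}
The function $u$ is strictly increasing, and
$m(n)=n!\prod_{i<n}b(i)!$. Fix bijections
$j_n:Y_n\to\{0,\dots,|Y_n|-1\}$, and put
\[
x_\alpha(n)=m(n)\,(2n+1)^{\,j_n(y_\alpha\rt n,\;r_\alpha(u(n)))}.
\]
Clearly $x_\alpha\in\overline\Sigma$.

The point of this definition is that an integer has at most one expansion
$\sum_{j<|Y_n|}c_j(2n+1)^j$ with digits $|c_j|\le n$, and that an integer
with such an expansion is less than $b(n)/2$ in absolute value. Consider
an element
\[
z=\sigma+\sum_{\alpha\in F}k_\alpha x_\alpha
\]
of $L$, where $\sigma\in\Sigma$, $F$ is finite, and all $k_\alpha\neq0$.
Call $n$ \emph{late} for $z$ if
\begin{enumerate}
\item[(i)] $|F|\le n$, all $|k_\alpha|\le n$, the strings $y_\alpha\rt n$
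for $\alpha\in F$ are distinct, and $\sigma(l)=0$ for all $l\ge n$; and
\item[(ii)] $|z(l)|\le m(n)$ for all $l<n$.
\end{enumerate}
If (i) holds, then $m(l)$ divides $z(l)$ for all $l\ge n$. Furthermore,
$z(n)/m(n)$ has an expansion as above whose non-zero digits are exactly
the $k_\alpha$, in the positions $j_n(y_\alpha\rt n,r_\alpha(u(n)))$.
This shows that the $x_\alpha$ are independent modulo $\Sigma$, so the
representation of $z$ is unique. It also shows that
$|z(n)|<m(n)b(n)/2\le m(n+1)$, and that the set
\[
V_n(z)=\{r_\alpha(u(n))\mid\alpha\in F\},
\]
which has at most $n$ elements, is determined by $n$ and the number
$z(n)$. Condition (i) holds for almost all $n$. In view of the bound on
$|z(n)|$ and the fact that $m(n)\to\infty$, so does (ii).

Now let $h$ be as in $(*)$.

\begin{lemma}
There are infinitely many $n$ with the following property. If
$z,z'\in L\cap\ker h$, if $n$ is late for both, and if
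$z\rt n=z'\rt n$, then $z(n)=z'(n)$.
\end{lemma}

\begin{proof}[Proof of lemma]
Let $n_0$ be given. Choose a prime $p$ such that $\hgt_p(a_l)$ is finite
for some $l\ge n_0$. Since $\hgt_p(l!\,a_l)\ge v_p(l!)$ tends to
infinity, the minimum of $\hgt_p(l!\,a_l)$ over $l\ge n_0$ is finite and
is attained only finitely often. Let $n$ be the last place where it is
attained, and let
\[
\eta=\hgt_p\bigl(b(n)!\,m(n)\,a_n\bigr)
=\hgt_p(n!\,a_n)+\sum_{i\le n}v_p(b(i)!).
\]
This is finite, and for every $l>n$ we have
\[
\hgt_p(m(l)\,a_l)=\hgt_p(l!\,a_l)+\sum_{i<l}v_p(b(i)!)>\eta .
\]

Suppose that $z$ and $z'$ are as in the statement, but that $w=z-z'$ has
$w(n)\ne0$. Then $w(n)=t\,m(n)$ with $0<|t|<b(n)$. As $t$ divides
$b(n)!$, we get $\hgt_p(w(n)a_n)\le\eta$. On the other hand, $w(l)=0$ for
$l<n$, and $w(l)a_l\in p^{\eta+1}A$ for $l>n$ because $m(l)$ divides
$w(l)$. Applying \eqref{eq:cong} with $k=p^{\eta+1}$ and a sufficiently
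large $N$, we obtain
\[
0=h(w)\equiv w(n)a_n\pmod{p^{\eta+1}A},
\]
a contradiction.
\end{proof}

For each $n$ as in the lemma, let $S(u(n))$ be the union of the sets
$V_n(z)$, taken over all $z\in L\cap\ker h$ for which $n$ is late. By
(ii), these $z$ have at most $(2m(n)+1)^n$ different restrictions
$z\rt n$. By the lemma, they have at most that many values $z(n)$, and
hence at most that many sets $V_n(z)$. Therefore $|S(u(n))|\le u(n)$, and
$S$ is a partial slalom.

Since almost all $n$ are late for any given $z$, this slalom captures
$r_\alpha$ whenever $x_\alpha$ occurs in an element of $L\cap\ker h$. By
the choice of the $r_\alpha$, there are fewer than $\se$ such $\alpha$.
This proves $(*)$ in Case~1.

\medskip
\noindent\emph{Case 2: $\se=\bb$.}\enspace
Let $p_0,p_1,\dots$ be the primes. Using the functions $g_\alpha$ of
Section~1, put
\[
f_\alpha(n)=\prod_{i\le n}p_i^{\,g_\alpha(i)+1},\qquad
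M_t=\prod_{i\le t}i!,\qquad
x_\alpha(n)=M_{f_\alpha(n)}.
\]
Each $f_\alpha$ is strictly increasing, so
$x_\alpha\in\overline\Sigma$. We have $f_\alpha(n)\ge g_\alpha(n)$, and
the number $f_\alpha(n)$ determines both $n$ and $g_\alpha\rt(n+1)$.
Also, $M_{t+1}=(t+1)!\,M_t$. At a sufficiently late coordinate, a
non-trivial combination of the $x_\alpha$ is a combination of distinct
numbers $M_t$. For the least $t$ involved, it is congruent to $kM_t$
modulo $M_{t+1}$, where $0<|k|<(t+1)!$. So the $x_\alpha$ are independent
modulo $\Sigma$.

Let $h$ be as in $(*)$, and suppose that $L\cap\ker h$ has cardinality
$\bb$. For each $\xi<\bb$, consider the homomorphism on $L\cap\ker h$
that reads off the coefficients of the $x_\alpha$ with $\alpha<\xi$. Its
image has size less than $\bb$, so its kernel is uncountable. Thus
$\ker h$ contains an element
\[
z_\xi=\sigma+\sum_{i=0}^q k_ix_{\alpha_i},
\qquad \sigma\in\Sigma,\quad q\ge0,\quad k_i\ne0,\quad
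\xi\le\alpha_0<\dots<\alpha_q .
\]
Choose $n_0$ so large that the sequences $g_{\alpha_i}\rt n_0$ are
distinct and that, for all $n\ge n_0$, we have $\sigma(n)=0$ and
$g_{\alpha_0}(n)\le g_{\alpha_i}(n)$ for each $i$. Then
\begin{equation}\label{eq:distinct}
\text{the numbers $f_{\alpha_i}(n)$, for $i\le q$ and $n\ge n_0$, are all
distinct.}
\end{equation}

All these data depend on $\xi$. But $\bb$ is regular and uncountable, so
there are $\bb$ values of $\xi$ that give the same $q$, the same
coefficients $k_i$, the same $n_0$, and the same $z_\xi\rt n_0$. The
corresponding indices $\alpha_0$ are cofinal in $\bb$, so the functions
$g_{\alpha_0}$ form an unbounded family. They therefore take infinitely
many values at some $n_1\ge n_0$. Select a sequence $z^0,z^1,\dots$ of
these $z_\xi$ along which $g_{\alpha_0}(n_1)$ tends to infinity, and
write $f^j_i$ and $x^j_i$ for the $f_{\alpha_i}$ and $x_{\alpha_i}$
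belonging to $z^j$.

For each $i$ we have $f^j_i(n_1)\to\infty$ as $j\to\infty$. After passing
to a subsequence, we may assume that there are numbers
$c_i\in[n_0,n_1]$ such that $f^j_i(n)$ is independent of $j$ for
$n_0\le n<c_i$, while $f^j_i(c_i)\to\infty$. Let $x^{[c]}$ denote the
result of replacing the first $c$ components of $x$ by zeros, and put
\[
w^j=\sum_{i=0}^q k_i\,(x^j_i)^{[c_i]}\in L .
\]
Then $\tau=z^j-w^j$ is an element of $\Sigma$ that does not depend on
$j$. Any given positive integer $k$ divides all components of $w^j$ once
$j$ is large enough, so $h(\tau)=-h(w^j)\in kA$. As $A$ is reduced and
torsion-free, $h(\tau)=0$. Hence $h(w^j)=0$ for all $j$.

Let $l_i$ be the least $n\ge c_i$ with $a_n\ne0$, and put
\[
v^j=\sum_{i=0}^q k_i\,(x^j_i)^{[l_i]} .
\]
This differs from $w^j$ by a finite combination of unit vectors
annihilated by $h$, so $h(v^j)=0$. Passing to a further subsequence, we
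may assume that the least of the numbers $f^j_0(l_0),\dots,f^j_q(l_q)$
always occurs at the same index $i$. Call this least number $t_j$; it
tends to infinity with $j$. By \eqref{eq:distinct} and the monotonicity
of the $f_\alpha$, every component of $v^j-k_iM_{t_j}e_{l_i}$ is
divisible by $M_{t_j+1}$. Therefore
\[
k_iM_{t_j}a_{l_i}\in M_{t_j+1}A .
\]
Since $A$ is torsion-free, $k_ia_{l_i}\in(t_j+1)!\,A$ for every $j$. It
follows that $k_ia_{l_i}=0$, although $k_i\ne0$ and $a_{l_i}\ne0$. This
contradiction proves $(*)$ in Case~2.
\end{proof}

\begin{corollary}\label{cor:group}
Let $G$ be as in Theorem~\ref{th:group}, and let $H$ be a pure subgroup
of $G$ of infinite rank. The following are equivalent.
\begin{enumerate}
\item $|H|=\se$.
\item $H$ contains a linearly independent sequence $(z_n)$ such that
every homomorphism from $H$ to a reduced torsion-free group of
cardinality less than $\se$ annihilates almost all $z_n$.
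\item $H$ exhibits the Specker phenomenon.
\item $H$ is not the direct sum of two groups of infinite rank.
\end{enumerate}
If $\Sigma\subseteq H$, then in \textup{(2)} one can take $z_n=e_n$.
\end{corollary}

\begin{proof}
(1)$\Rightarrow$(2):\enspace Since $H$ has infinite rank, it contains
non-zero elements vanishing on arbitrarily long initial segments. Choose
non-zero $z_n\in H$ whose first non-zero components occur at strictly
increasing positions; if $\Sigma\subseteq H$, take $z_n=e_n$. These
elements are linearly independent. A homomorphism from $H$ to a group of
size less than $\se$ has a kernel of size $\se$. If the target is reduced
and torsion-free, the homomorphism therefore depends on only finitely
many coordinates, and so it annihilates almost all $z_n$.

(2)$\Rightarrow$(3)$\Rightarrow$(1):\enspace These follow from the
definitions.

(1)$\Rightarrow$(4):\enspace If $H=H_1\oplus H_2$, then one summand, say
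$H_1$, has size $\se$. It is the kernel of the projection onto the
reduced torsion-free group $H_2$, so $H_2$ is finitely generated.

(4)$\Rightarrow$(1):\enspace By \cite[Proposition~3, Corollary~8, and
Theorem~10]{Bl} together with \cite[Theorem~B]{BS}, every subgroup of
$\Pi$ of infinite rank and of size less than $\se$ has a direct summand
isomorphic to $\Sigma$. Since $\Sigma\cong\Sigma\oplus\Sigma$, such a
group violates (4).
\end{proof}

\begin{remark}
The hypotheses in (1)$\Rightarrow$(2) are all needed. Purity cannot be
dropped, because $G$ has a free subgroup of size $\se$. Targets of size
$\se$ must be excluded because of the identity map of $H$. Divisible
targets and torsion targets must be excluded too. For example, the
homomorphism from $\Sigma$ to $\mathbb Q$ or to $\Z/2\Z$ that sends every
$e_n$ to $1$ extends to $G$.
\end{remark}

\section{Linear Predictors and Gross Spaces}

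Throughout this section, $K$ is a countably infinite field. A $K$-valued
predictor is \emph{linear} if each $\pi_n$ is $K$-linear. Following
Brendle \cite{Br}, call a subspace of $K^\omega$ of uncountable dimension
$\kappa$ a \emph{generalized Luzin group} of size $\kappa$ if each linear
predictor predicts fewer than $\kappa$ of its elements. Brendle
constructed one of size $\bb$ \cite[Theorem~D(b)]{Br}. None has size less
than $\se$, because every subset of $K^\omega$ of size less than $\se$ is
predicted by a single linear predictor \cite[2.6]{BS}. We show that this
lower bound is always attained.

\begin{theorem}\label{th:field}
There is a generalized Luzin group of size $\se$ in $K^\omega$.
\end{theorem}

\begin{proof}
In view of Brendle's construction, we may assume $\se<\bb$. Take
$r_\alpha$, $g$, and $y_\alpha$ as in Case~1 of the proof of
Theorem~\ref{th:group}. Write $K$ as an increasing union of finite sets
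$K_n$ containing $0$. We define finite sets $R_n\subseteq K$ by
recursion, starting with $R_0=K_0$. Given $R_n$, let
\[
u(n)=n\,|R_n|^n,\qquad
Y_n=\{0,1\}^n\times\{v\in\omega\mid v<g(u(n))\}.
\]
Choose elements $\beta_n(y)\in K$, for $y\in Y_n$, so that the sums
$\sum_{y\in Y_n}c_y\beta_n(y)$ with coefficients $c_y\in K_n$ are
distinct for distinct choices of the coefficients. This can be done one
element at a time, since at each step only finitely many elements of $K$
must be avoided. Let $R_{n+1}$ consist of all these sums together with
the elements of $R_n$ and of $K_{n+1}$. Finally, put
\[
x_\alpha(n)=\beta_n\bigl(y_\alpha\rt n,\;r_\alpha(u(n))\bigr),
\]
and let $E$ be the span of the $x_\alpha$.

Consider $z=\sum_{\alpha\in F}k_\alpha x_\alpha$, where $F$ is finite and
all $k_\alpha\neq0$. Call $n$ \emph{late} for $z$ if $|F|\le n$, all
$k_\alpha$ lie in $K_n$, the strings $y_\alpha\rt n$ for $\alpha\in F$
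are distinct, and $z\rt n\in(R_n)^n$. The first three conditions hold for
almost all $n$, and they imply $z(n)\in R_{n+1}$. Since the $R_n$
increase and exhaust $K$, almost all $n$ are late. For late $n$, the
value $z(n)$ is non-zero unless $F$ is empty, and it determines the set
$V_n(z)=\{r_\alpha(u(n))\mid\alpha\in F\}$. In particular, $E$ has
dimension $\se$.

Let $(\pi_n)_{n\in D}$ be a predictor. For $n\in D$, let $S(u(n))$ be the
union of the sets $V_n(z)$, taken over all $z\in E$ such that $n$ is late
for $z$ and $z(n)=\pi_n(z\rt n)$. These $z$ have at most $|R_n|^n$
different values $z(n)$, so $|S(u(n))|\le u(n)$. As $u$ is strictly
increasing, $S$ is a partial slalom. It captures $r_\alpha$ whenever
$x_\alpha$ occurs in a predicted element of $E$. Hence the predicted
elements lie in the span of fewer than $\se$ of the $x_\alpha$.
\end{proof}

A \emph{strong Gross space} over $K$ is a vector space of uncountable
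dimension, with a symmetric bilinear form, in which every
infinite-dimensional subspace has an orthogonal complement of at most
countable dimension. Brendle \cite[Theorem~E]{Br} proved that such a
space exists if and only if $K^\omega$ has a subspace of uncountable
dimension in which each linear predictor predicts only countably many
elements. By passing to a subspace, we see that this is the same as
asking for a generalized Luzin group of size $\aleph_1$.

\begin{corollary}\label{cor:gross}
A strong Gross space over a countably infinite field exists if and only
if $\se=\aleph_1$.
\end{corollary}

\begin{proof}
If $\se=\aleph_1$, apply Theorem~\ref{th:field}. If $\se>\aleph_1$, then,
as noted before that theorem, there is no generalized Luzin group of size
$\aleph_1$.
\end{proof}

Thus the existence of these spaces does not depend on which countably
infinite field is chosen. Since $\se\le\add(B)$ by \cite{BS} and
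$\se\le\unif(L)$ by \cite{Br}, they exist whenever either of these two
cardinals is $\aleph_1$.

\section{Questions}

We have not been able to settle the following two problems.

\begin{enumerate}
\item Is the evasion number $\ee$ regular? By Theorem~\ref{th:reg} and
\eqref{eq:BS}, it is regular if $\ee\le\bb$. But $\bb<\ee$ is consistent
\cite[Theorem~A]{BS}, and in that situation the bounding arguments in the
proof of Theorem~\ref{th:code} are not available.
\item Does Corollary~\ref{cor:gross} hold for a finite field $K$, if
$\se$ is replaced by the least size of a subset of $K^\omega$ that no
single linear predictor predicts? Some replacement is necessary, since
Shelah and Spinas \cite{SS} have a model with $\bb=\aleph_1$ and no Gross
space over any finite field.
\end{enumerate}

\end{document}
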